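\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\Pn}{\mathbb{P}_n}

\begin{document}

\title{Nonparametric identification and root-$n$ estimation of sample selection models without exclusion or functional form restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}{\small : In a sample selection model, the effect of the covariates on the outcome is usually separated from selection bias by an excluded variable or, failing that, by a linear outcome equation. We show that both can be dispensed with. The outcome equation, the selection equation and the selectivity correction function are all nonparametric. We assume instead that the outcome error has constant variance and third central moment given the covariates and the selection error, as it does in Heckman's normal model. The variance and skewness of the selected outcomes then determine the correction function, up to a constant, on any interval of propensity scores. There are two exceptions, corresponding to uniform and exponential selection errors, and for those errors identification does fail. With an independent, light-tailed residual, identification survives multiplicative heteroskedasticity of unknown form. When selection bias is present, we construct a locally robust estimator of the selection-free regression coefficients that is root-$n$ consistent and asymptotically normal with machine-learned first steps. The results include linear selection indices and bounded covariates.}

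\section{Introduction}

When an outcome is recorded only for those who choose to work, enrol or respond, a regression on the recorded outcomes mixes two things: the effect of the covariates on the outcome, and their effect on who is observed. The usual framework for separating them is the model of Heckman (1979), whose nonparametric version is
\begin{equation}\label{model}
D=1\{\pi(X)\ge V\},\qquad Y^*=m(X)+U,\qquad Y=DY^*.
\end{equation}
We observe $W=(Y,D,X)$. The selection error $V$ is normalized to be uniform on $(0,1)$ and independent of $X$, so that $P=\pi(X)$ is the propensity score. If $E[U|X,V]$ does not depend on $X$, the regression function in the selected sample is
\begin{equation}\label{mean}
r(X)\equiv E[Y|X,D=1]=m(X)+g(P),\qquad g(p)=E[U|V\le p].
\end{equation}

Since $P$ is itself a function of $X$, equation (\ref{mean}) cannot tell $m$ from $g$. The textbook remedy is a covariate that enters $\pi$ but not $m$, and such a variable is often unavailable. Without it, even linearity of $m$ is not enough. If selection depends on a linear index and the error distribution is unknown, the information for the outcome coefficients is singular (Chamberlain, 1986), and in general they are identified only up to a line segment (Honor\'e and Hu, 2020).

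Pan and Zhang (2024) restore point identification and $\sqrt n$-consistency by combining a linear $m$ with a nonlinear selection index. Their approach does not reach the linear index of the probit and logit models. It also reads all curvature in $r$ as selection bias, so it depends on the outcome equation being exactly linear. This leaves the basic question open: can selection bias be measured, at the usual rate, when nothing is excluded and nothing is known about the form of either equation?

We show that it can, under a restriction on two further moments of the error. The function $m$ moves the location of the selected outcomes, but only selection changes their shape. When the propensity score rises slightly from $p$, a marginal group joins the sample. Its mean error differs from that of the incumbents by
\[
\delta(p)=E[U|V=p]-E[U|V\le p]=p\,g'(p).
\]
The newcomers add to the variance according to $\delta^2$, and their effect on skewness depends on the sign of $\delta$. Suppose that $U$ has constant variance and third central moment given $(X,V)$. Then the variance $\kappa_2$ and third central moment $\kappa_3$ of the selected outcomes depend on $X$ only through $P$, and
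\begin{equation}\label{key}
3p^2\,\kappa_2'(p)\,g''(p)=\{p\,\kappa_3(p)\}''.
\end{equation}
Everything in (\ref{key}) except $g''$ is observable.

Theorem \ref{thm:id} builds on this identity. It shows that $m$ is identified up to a constant outside two explicit exceptional cases, and that neither exception can be removed. For example, let selection be $1\{h(X)\ge\varepsilon\}$ and let $U=\rho\varepsilon+e$, where $\rho\ne0$, the errors are independent, and $\varepsilon$ has an unknown analytic density. Then $m$ is identified if and only if $\varepsilon$ is neither uniform nor reflected exponential. As corollaries, we identify the linear model with probit or logit selection, and marginal treatment effects without instruments or functional form. Theorem \ref{thm:scale} allows the error to be multiplied by an unknown function of $X$. Theorem \ref{thm:an} gives a $\sqrt n$-consistent, asymptotically normal estimator of the regression coefficients that would be obtained in the absence of selection.

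These results have a price. The moment restriction is not needed by Pan and Zhang (2024), so the two sets of assumptions are not nested. We also need a propensity score that varies continuously, although its range may be arbitrarily short.

After a review of related work, Section \ref{sec:id} treats identification and Section \ref{sec:est} estimation. Section \ref{sec:ex} gives examples and Section \ref{sec:con} concludes. All proofs are in the Appendix.

\subsection{Related Literature}

Identification through a nonlinear propensity score was suggested by Ahn and Powell (1993) and developed by Escanciano, Jacho-Ch\'avez and Lewbel (2016), Pan and Zhang (2024), and Kim and Lee (2026), who also attain the efficiency bound. Pan, Wang, Zhang and Zhou (2024) apply it to marginal treatment effects. Kim (2026) treats ordered and multinomial selection, including linear utilities with Gumbel shocks. All of these papers restrict the outcome equation to a linear index. Das, Newey and Vella (2003) allow a nonparametric outcome equation, with excluded variables. Lee (2009) and Honor\'e and Hu (2020) give bounds.

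A second group of papers restricts the errors. Chen and Zhou (2010) estimate a linear outcome equation at rate $\sqrt n$, without exclusion, under joint symmetry. Chen, Zhou and Ji (2018) use symmetry to recover the level of a nonparametric outcome equation by matching propensity scores. The identification result closest to ours in scope is that of D'Haultf\oe uille and Maurel (2013), which needs neither exclusion nor linearity. It assumes that selection ceases to depend on the covariates as the outcome tends to infinity, and the resulting estimator uses extreme quantiles (D'Haultf\oe uille, Maurel and Zhang, 2018). Our Theorems \ref{thm:id} and \ref{thm:an} use neither symmetry nor a limit in the tails. To our knowledge, they are the first to give $\sqrt n$-estimation when both equations and the correction function are nonparametric and nothing is excluded.

Several of our ingredients are familiar. Khan, Maurel and Zhang (2019) use an error of the form $\phi(V)+e$, with $e$ independent of $V$, to identify a triangular binary model with linear indices. Klein and Vella (2010) and Lewbel, Schennach and Zhang (2024) use second or higher moments in linear triangular systems. Differentiating selected moments in the propensity score is the local instrumental variable method (Heckman and Vytlacil, 2005; Carneiro and Lee, 2009). We apply it to central moments, for which no instrument is needed. Without noise, our variance equation (\ref{v2}) is the relation between residual variance and mean residual life known in reliability theory (e.g., Gupta, 1987). Our uniform exception is the model of Olsen (1980). The form of Theorem \ref{thm:id}, identification outside an explicit family, follows the measurement error results of Reiers\o l (1950) and Schennach and Hu (2013). The estimator uses orthogonalization and cross-fitting (Chernozhukov et al., 2018, 2022), as do Pan and Zhang (2024).

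\section{Identification}\label{sec:id}

Primes denote derivatives and $\top$ denotes transposition. A \emph{structure} consists of $m$, $\pi$ and the law of $(X,V,U)$. Two structures are \emph{equivalent} if they generate the same law of $W$. We do not normalize $E[U]$, so $m$ can be identified at best up to a constant. The marginal outcome function
\[
\mu(x,v)=E[Y^*|X=x,V=v]
\]
is free of this normalization. Equalities between functions of $X$ are understood almost surely.

\begin{assumption}[Model]\label{a:model}
Model (\ref{model}) holds with $E|U|^3<\infty$ and $U=\phi(V)+e$, where $E[e|X,V]=0$ and $\phi$ is continuously differentiable on $(0,1)$.
\end{assumption}

\begin{assumption}[Residual Moments]\label{a:mom}
$E[e^2|X,V]=\sigma^2$ and $E[e^3|X,V]=\tau$ for unknown constants $\sigma^2$ and $\tau$.
\end{assumption}

\begin{assumption}[Support]\label{a:supp}
$P$ takes values in an open interval $I\subset(0,1)$, and every open subinterval of $I$ has positive probability.
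\end{assumption}

Apart from regularity, Assumption \ref{a:model} is the mean independence condition of Pan and Zhang (2024). By itself it cannot reveal selection bias, since any data can be explained by $m=r$ and $\phi=0$. Assumption \ref{a:mom} is the identifying restriction. It holds whenever $e$ is independent of $(X,V)$, and hence under joint normality, but it leaves $\phi$ and all other features of the law of $e$ free. Assumption \ref{a:supp} allows discrete covariates alongside continuous ones, and does not require $P$ to approach zero or one. No smoothness is imposed on $m$ or $\pi$.

For $p\in(0,1)$, let $\kappa_j(p)=E[(U-g(p))^j|V\le p]$. Since $pg(p)=\int_0^p\phi$, we have
\begin{equation}\label{basic}
\delta=\phi-g=pg',\qquad (p\delta)'=p\phi',\qquad
\mu(x,v)=r(x)+\delta(v)+\int_{\pi(x)}^v\frac{\delta(t)}{t}\,dt.
\end{equation}
It therefore suffices to identify $\delta$. The first lemma gives two equations for it.

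\begin{lemma}\label{l:ode}
Under Assumptions \ref{a:model} and \ref{a:mom}, $E[(Y-r(X))^j|X,D=1]=\kappa_j(P)$ for $j=2,3$. The functions $\kappa_2,\kappa_3$ are twice continuously differentiable, and
\begin{align}
(p\kappa_2)'&=\delta^2+\sigma^2,\label{v2}\\
(p\kappa_3)'&=\delta^3+3\delta(\sigma^2-\kappa_2)+\tau.\label{v3}
\end{align}
Every continuously differentiable solution $\delta$ of (\ref{v2})--(\ref{v3}), for any values of the two constants, satisfies
\begin{equation}\label{lin}
(p\kappa_3)''=3\kappa_2'\,(p\delta'-\delta).
\end{equation}
\end{lemma}

Equation (\ref{lin}) is (\ref{key}), because $p\delta'-\delta=p^2g''$. The variance equation alone leaves $\sigma^2$ and the sign of $\delta$ undetermined. The next lemma shows that the third moment settles both, except in two cases. For an interval $T\subset(0,1)$, these are:
\begin{itemize}
\item[(Uni)] $\phi$ is affine on $T$ with nonzero slope.
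\item[(Exp)] $\kappa_2$ is constant on $T$.
\end{itemize}
Under (Exp), $\delta$ is constant by (\ref{v2}), so $\phi(v)=a+b\log v$ on $T$ by (\ref{basic}).

\begin{lemma}\label{l:unique}
Let Assumptions \ref{a:model} and \ref{a:mom} hold, and let $T\subset(0,1)$ be a nondegenerate interval. Suppose that $\tilde\delta\in C^1(T)$ and constants $\tilde\sigma^2,\tilde\tau$ also solve (\ref{v2})--(\ref{v3}) on $T$. Then one of the following holds on $T$:
\begin{enumerate}
\item[(a)] $\tilde\delta=\delta$;
\item[(b)] $\delta-\tilde\delta$ is a nonzero constant, and (Exp) holds;
\item[(c)] $\delta(p)-\tilde\delta(p)=\theta p$, and (Uni) holds with slope $\theta$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:id}
Consider the class of structures satisfying Assumptions \ref{a:model}--\ref{a:supp}.
\begin{enumerate}
\item[(i)] If neither (Uni) nor (Exp) holds on $I$, then $m$ is identified up to an additive constant, and $\sigma^2$, $\tau$ and $\mu(X,v)$, $v\in I$, are identified.
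\item[(ii)] Up to a constant, the only other outcome function that an equivalent structure can have is $m+\theta\pi$ under (Uni), where $\theta$ is the slope of $\phi$. Under (Exp) it must be $m+\theta\log\pi$ for some $\theta$.
\item[(iii)] If $\phi(v)=a+\theta v$, respectively $\phi(v)=a+\theta\log v$, on $(0,1)$, then there is an equivalent structure with outcome function $m+\theta\pi$, respectively $m+\theta\log\pi$.
\end{enumerate}
In particular, if the true $\phi$ is real analytic and nonconstant, then $m$ is identified up to a constant if and only if $\phi$ is affine neither in $v$ nor in $\log v$.
\end{theorem}

The conditions on $\phi$ concern the true structure only, and its competitors range over the whole class. The solution is usually explicit. If $\phi\in C^2$, then wherever $\kappa_2'\ne0$ and $\phi''\ne0$,
\begin{equation}\label{closed}
g''=\frac{(p\kappa_3)''}{3p^2\kappa_2'},\qquad
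g'=\frac{\{(p\kappa_2)''/(2p)\}'-p\,(g'')^2}{3g''+pg'''}.
\end{equation}
The second formula follows by differentiating $(p\kappa_2)''/(2p)=g'(g'+pg'')$, and its denominator equals $\phi''$. Assumption \ref{a:mom} also has testable implications: the two selected moments must depend on $X$ only through $P$, and a single function $\delta$ must fit both (\ref{v2}) and (\ref{v3}).

\begin{corollary}[Linear outcome equation]\label{c:lin}
Restrict the class to $m(x)=x^\top\beta$, and suppose that $X$ is not concentrated on an affine hyperplane. If neither $\pi(X)$ nor $\log\pi(X)$ is an affine function of $X$, then $\beta$ is identified, whatever $\phi$ is.
\end{corollary}

The condition holds for probit or logit selection with index $X^\top\gamma$ as soon as the support of $X$ contains a line segment along which the index varies. Thus Assumption \ref{a:mom} reduces the segment of Honor\'e and Hu (2020) to a point in these models.

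\begin{corollary}[Marginal treatment effects]\label{c:mte}
Suppose that we observe $DY_1+(1-D)Y_0$, where each $Y_d=m_d(X)+\phi_d(V)+e_d$ satisfies Assumptions \ref{a:model}--\ref{a:supp}. Suppose that, on $I$, $\phi_1$ is affine neither in $v$ nor in $\log v$, and $\phi_0$ is affine neither in $v$ nor in $\log(1-v)$. Then $E[Y_1-Y_0|X,V=v]$ is identified for every $v\in I$. If $I=(0,1)$, so is the average treatment effect.
\end{corollary}

Two concerns remain. The variance of the selected outcomes may change with $X$ because of ordinary heteroskedasticity. Also, (Exp) includes the case of constant $\phi$, so three moments cannot distinguish the absence of selection bias from exponential selection. Both concerns can be met when the residual is independent and has light tails.

\begin{theorem}\label{thm:scale}
Replace the outcome equation by $Y^*=m(X)+s(X)U$, with $s>0$ unknown. Consider the class of structures that otherwise satisfy Assumptions \ref{a:model} and \ref{a:supp} and in which $e$ is independent of $(X,V)$. Suppose that the true $e$ has unbounded support.
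\begin{enumerate}
\item[(i)] If the true $U$ has finite moments of all orders, then $s$ is identified up to a constant factor. Moreover, $\mu(X,v)$, $v\in I$, is identified unless (Uni) or (Exp) holds on $I$.
\item[(ii)] If the true $U$ satisfies $E[\exp(tU)]<\infty$ for all real $t$, then $\mu(X,v)$, $v\in I$, is identified unless (Uni) holds on $I$.
\end{enumerate}
\end{theorem}

Unlike Theorem \ref{thm:id}, this result uses the tails of the outcome distribution. We return to model (\ref{model}) for estimation.

\section{Estimation}\label{sec:est}

Let $\omega(X)\ge0$ be a known trimming weight, $Z=(1,X^\top)^\top$ and $M=E[\omega ZZ^\top]$. Our target is the slope vector $\beta$ in
\[
(\beta_0,\beta^\top)^\top=M^{-1}E[\omega(X)Z\,m(X)].
\]
It is the slope that weighted least squares would estimate if $Y^*$ were observed for everyone. If $m$ is linear, it is the usual coefficient vector, for any $\omega$.

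We learn $\pi$ and $r$, estimate $\kappa=(\kappa_2,\kappa_3)$, solve (\ref{v2})--(\ref{v3}) for $g$, and regress a corrected outcome on $Z$.

\subsection{Orthogonalization}

Let $p$ and $y$ be candidate values of $\pi(X)$ and $r(X)$. Let $h$ and $k=(k_2,k_3)$ be candidates for $g$ and $\kappa$. Suppressing $W$, define
\begin{align*}
\xi_1(p,y,h)&=y+D(Y-y)/p-h(p)-h'(p)(D-p),\\
\xi_2(p,y,k)&=D\{(Y-y)^2-k_2(p)\}-p\,k_2'(p)(D-p),\\
\xi_3(p,y,k)&=D\{(Y-y)^3-3k_2(p)(Y-y)-k_3(p)\}-p\,k_3'(p)(D-p).
\end{align*}
Write $\xi_1^0,\xi_2^0,\xi_3^0$ for their values at $(P,r(X))$ and the true $g,\kappa$. Their conditional means given $X$ are $m(X)$, $0$ and $0$. The terms in $D-p$ remove the first-order effect of an error in the propensity score, and the terms linear in $Y-y$ do the same for an error in $r$.

\begin{lemma}\label{l:orth}
Let Assumptions \ref{a:model} and \ref{a:mom} hold. Suppose that $m$ and $E[U^6|X]$ are bounded, and that $P\in[c_0,1-c_0]$ for some $c_0>0$. Let $\Xi(p,y)$ be any of $\xi_1(p,y,g)-m(X)$, $\xi_2(p,y,\kappa)$ and $\xi_3(p,y,\kappa)$. Uniformly over $p\in[c_0,1-c_0]$ and $y$ in a bounded set, $E[\Xi(p,y)^2|X]\le C$ and
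\[
\big|E[\Xi(p,y)|X]\big|+E\big[\{\Xi(p,y)-\Xi(P,r(X))\}^2\big|X\big]\le C\{(p-P)^2+(y-r(X))^2\}.
\]
\end{lemma}

\subsection{Locally Robust Estimation}

Fix an interval $K=[p_0,p_1]$ of propensity scores with $p_0<p_1$. Consider the splines of degree six on $K$ with equally spaced simple knots and dimension $J\asymp n^{1/10}$. Let $B(p)$ be a basis that is orthonormal in $L^2(K)$, and set $B$ and its derivatives to zero outside $K$. Write $\Pn$ for the sample average.

\emph{Step 1.} Divide the sample into a fixed number $L\ge2$ of folds of nearly equal size. Learn $\hat\pi_\ell$ and $\hat r_\ell$ from the observations outside fold $\ell$. For an observation in that fold, put $\hat P=\hat\pi_\ell(X)$ and $\hat r=\hat r_\ell(X)$, and let $\bar P$ be the point of $K$ nearest to $\hat P$.

\emph{Step 2.} Let $\hat\kappa$ be the pair of splines that solves the linear equations
\begin{equation}\label{spline}
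\Pn\big[B(\hat P)\,\xi_j(\hat P,\hat r,\hat\kappa)\big]=0,\qquad j=2,3.
\end{equation}

\emph{Step 3.} For a sign $\varsigma\in\{-1,1\}$ and a candidate $t=(t_1,t_2)$ for $(\sigma^2,\tau)$, define the following functions on $K$:
\[
d(k,\varsigma,t)=\varsigma\sqrt{(pk_2)'-t_1},\qquad
R(k,\varsigma,t)=(pk_3)'-d^3-3d\,(t_1-k_2)-t_2.
\]
With $\chi(p)=(p-p_0)(p_1-p)$ and $k=\hat\kappa$, let $(\hat\varsigma,\hat t)$ minimize
\begin{equation}\label{md}
\int_K\chi\,R(k,\varsigma,t)^2\,dp\quad\text{over}\quad\varsigma=\pm1,\quad 0\le t_1\le\min_K(pk_2)',\quad t_2\in\mathbb R.
\end{equation}
Put $\hat\delta=d(\hat\kappa,\hat\varsigma,\hat t)$ and $\hat g(p)=\int_{p_0}^p\hat\delta(v)v^{-1}dv$.

\emph{Step 4.} Compute
\[
(\hat\beta_0,\hat\beta^\top)^\top=\big(\Pn[\omega ZZ^\top]\big)^{-1}\Pn\big[\omega Z\,\xi_1(\bar P,\hat r,\hat g)\big].
\]

If a step is undefined, set $\hat\beta=0$; this will have vanishing probability. Since $t_2$ can be profiled out, Step 3 amounts to two one-dimensional searches. Neither the density of $P$ nor $E[X|P]$ is estimated.

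\subsection{Asymptotic Property}

\begin{assumption}\label{a:reg}
(i) The observations are i.i.d.; $X$, $m$, $\omega$ and $E[U^6|X]$ are bounded; $P\in[c_0,1-c_0]$ for some $c_0>0$; $M$ is nonsingular; $\sigma^2>0$; and $\phi\in C^6(0,1)$. (ii) $P$ has a bounded density $f_P$ that is bounded away from zero on $K$, and $\omega(X)=0$ when $P\notin K$. (iii) On $K$, $\delta$ has no zero, $\phi$ is not affine, and $\kappa_2$ is not constant.
\end{assumption}

\begin{assumption}\label{a:rate}
For each $\ell$, $\hat\pi_\ell$ takes values in $[c_0,1-c_0]$, $|\hat r_\ell|$ is bounded by a constant, and $\|\hat\pi_\ell-\pi\|_4+\|\hat r_\ell-r\|_4=o_p(n^{-1/4})$, where $\|\cdot\|_q$ is the $L^q$ norm under the law of $X$.
\end{assumption}

Assumption \ref{a:reg}(iii) rules out the exceptional cases and requires selection bias to be present. The condition on $\delta$ holds if $\phi$ is strictly monotone, and the direction need not be known. No further rank condition is required. Assumption \ref{a:rate} is the usual rate of double machine learning, in the $L^4$ norm, and places no restriction on the complexity of the learners.

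The next lemma describes Step 2.

\begin{lemma}\label{l:spline}
Under Assumptions \ref{a:model}, \ref{a:mom}, \ref{a:reg} and \ref{a:rate}, (\ref{spline}) has a unique solution with probability tending to one, and
\[
\|\hat\kappa-\kappa\|_{C^1(K)}=O_p(n^{-3/10}),\qquad\|\hat\kappa-\kappa\|_{C^2(K)}=O_p(n^{-1/5}).
\]
For every bounded measurable function $a$ on $K$ and $j=2,3$,
\[
\int_Ka\,(\hat\kappa_j-\kappa_j)\,dp=\Pn\left[\frac{1\{P\in K\}\,a(P)}{Pf_P(P)}\,\xi_j^0\right]+o_p(n^{-1/2}).
\]
\end{lemma}

To describe Step 3, put $\nu=3p\kappa_2'/(2\delta)$ and $\zeta=3\delta-\nu$. Let $\bar\zeta$ be the $\chi$-weighted mean of $\zeta$ on $K$, and define
\[
q=\frac{\chi\,(\zeta-\bar\zeta)}{\int_K\chi\,(\zeta-\bar\zeta)^2\,dp},\qquad b_2=p\,(q\nu)'+3\delta q,\qquad b_3=-p\,q'.
\]

\begin{lemma}\label{l:md}
Under Assumptions \ref{a:model}, \ref{a:mom} and \ref{a:reg}, $\zeta$ is not constant on $K$. For $k=\kappa+\dot k$ with $\|\dot k\|_{C^1(K)}$ small enough, (\ref{md}) has a unique minimizer. At this minimizer, uniformly on $K$,
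\[
d-\delta=\frac1{2\delta}\Big\{(p\dot k_2)'-\int_K(b_2\dot k_2+b_3\dot k_3)\,dp\Big\}+O\big(\|\dot k\|^2_{C^1(K)}\big).
\]
\end{lemma}

Finally, let $w(X)$ be the vector $\omega(X)M^{-1}Z$ without its first coordinate, and put
\[
A(p)=\frac{E[w(X)1\{P>p\}]}{2p\,\delta(p)},\qquad \bar A=\int_KA\,dp,\qquad a_2=pA'+\bar Ab_2,\qquad a_3=\bar Ab_3.
\]
The function $A$ is Lipschitz on $K$ because $w$ and $f_P$ are bounded. Hence $a_2$ and $a_3$ are bounded.

\begin{theorem}\label{thm:an}
Under Assumptions \ref{a:model}, \ref{a:mom}, \ref{a:reg} and \ref{a:rate},
\[
\sqrt n(\hat\beta-\beta)=\sqrt n\,\Pn[\psi]+o_p(1)\overset{d}{\longrightarrow}N\big(0,E[\psi\psi^\top]\big),
\]
where
\[
\psi=w(X)\big(\xi_1^0-\beta_0-X^\top\beta\big)+\frac{1\{P\in K\}}{Pf_P(P)}\big\{a_2(P)\xi_2^0+a_3(P)\xi_3^0\big\}.
\]
\end{theorem}

The first term of $\psi$ would be the influence function if $g$ were known. The second accounts for learning $g$ from the variance and skewness. Inference does not require an estimate of $\psi$. If the whole procedure is run separately on a fixed number of equal, disjoint blocks, the block estimates are independent and have the same normal limit. The Student interval computed from them is then asymptotically exact for any coordinate with positive asymptotic variance (cf.\ Ibragimov and M\"uller, 2010).

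\section{Examples}\label{sec:ex}

\emph{One-factor errors.} Let $D=1\{h(X)\ge\varepsilon\}$ and $U=\rho\varepsilon+e$, where $\rho\ne0$, the variables $X,\varepsilon,e$ are independent, $E[e]=0$, and the errors have finite third moments. Let $\varepsilon$ be supported on an interval, with a positive real analytic density in its interior. Then $\phi=\rho F_\varepsilon^{-1}$ is analytic and strictly monotone. Under Assumption \ref{a:supp}, Theorem \ref{thm:id} identifies $m$ up to a constant if and only if $\varepsilon$ is not uniform and $-\varepsilon$ is not a shifted exponential variable. The same condition implies Assumption \ref{a:reg}(iii) on every interval $K$. Within this family, and under the remaining regularity conditions, $\beta$ is therefore $\sqrt n$-estimable whenever $m$ is identified.

\emph{Normal errors.} Heckman's model is the case of normal $\varepsilon$ and $e$. Its identification without an excluded variable is commonly attributed to the linearity of $m$ and the particular curvature of the inverse Mills ratio. Theorem \ref{thm:id} shows that, for $\rho\ne0$, the researcher needs to know neither. If $h(X)=X^\top\gamma$, then $\gamma^\top(X-E[X|P])=0$, so the rank condition of Pan and Zhang (2024) fails, while Theorem \ref{thm:an} still applies. By Theorem \ref{thm:scale}(ii), $\mu$ remains identified under an unknown scale function $s(X)$, and this includes the case $\rho=0$.

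\emph{An explicit calculation.} For $\phi(v)=3v^2$, direct integration gives $g=p^2$, $\kappa_2=\sigma^2+4p^4/5$ and $\kappa_3=\tau+16p^6/35$. Using only the last two functions, (\ref{closed}) returns $g''=(96p^5/5)/(48p^5/5)=2$ and $g'=(16p-4p)/6=2p$.

\section{Conclusion}\label{sec:con}

Selection changes the shape of the outcome distribution as well as its mean. If the residual has constant variance and third moment, the change in shape determines the change in mean, apart from the uniform and exponential cases. Selection bias can then be corrected at rate $\sqrt n$ without an excluded variable, a functional form for either equation, or extreme propensity scores.

Our limit theory is for a fixed structure with selection bias, and we do not claim uniformity as $\delta$ approaches zero or as the structure approaches an exceptional case. We have not studied finite-sample performance. Inference that is robust near the exceptions, efficient estimation, and estimation under the heteroskedasticity of Theorem \ref{thm:scale} remain open.

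\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Ahn, H. and J. L. Powell (1993). Semiparametric estimation of censored selection models with a nonparametric selection mechanism. \emph{J. Econometrics} 58, 3--29.
\item Carneiro, P. and S. Lee (2009). Estimating distributions of potential outcomes using local instrumental variables with an application to changes in college enrollment and wage inequality. \emph{J. Econometrics} 149, 191--208.
\item Chamberlain, G. (1986). Asymptotic efficiency in semi-parametric models with censoring. \emph{J. Econometrics} 32, 189--218.
\item Chen, S. and Y. Zhou (2010). Semiparametric and nonparametric estimation of sample selection models under symmetry. \emph{J. Econometrics} 157, 143--150.
\item Chen, S., Y. Zhou and Y. Ji (2018). Nonparametric identification and estimation of sample selection models under symmetry. \emph{J. Econometrics} 202, 148--160.
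\item Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics J.} 21, C1--C68.
\item Chernozhukov, V., J. C. Escanciano, H. Ichimura, W. K. Newey and J. M. Robins (2022). Locally robust semiparametric estimation. \emph{Econometrica} 90, 1501--1535.
\item Das, M., W. K. Newey and F. Vella (2003). Nonparametric estimation of sample selection models. \emph{Rev. Econ. Stud.} 70, 33--58.
\item D'Haultf\oe uille, X. and A. Maurel (2013). Another look at the identification at infinity of sample selection models. \emph{Econometric Theory} 29, 213--224.
\item D'Haultf\oe uille, X., A. Maurel and Y. Zhang (2018). Extremal quantile regressions for selection models and the black--white wage gap. \emph{J. Econometrics} 203, 129--142.
\item Escanciano, J. C., D. Jacho-Ch\'avez and A. Lewbel (2016). Identification and estimation of semiparametric two-step models. \emph{Quantitative Economics} 7, 561--589.
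\item Gupta, R. C. (1987). On the monotonic properties of the residual variance and their applications in reliability. \emph{J. Statist. Plann. Inference} 16, 329--335.
\item Heckman, J. J. (1979). Sample selection bias as a specification error. \emph{Econometrica} 47, 153--161.
\item Heckman, J. J. and E. Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. \emph{Econometrica} 73, 669--738.
\item Honor\'e, B. E. and L. Hu (2020). Selection without exclusion. \emph{Econometrica} 88, 1007--1029.
\item Ibragimov, R. and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econ. Statist.} 28, 453--468.
\item Khan, S., A. Maurel and Y. Zhang (2019). Informational content of factor structures in simultaneous binary response models. arXiv:1910.01318.
\item Kim, D. (2026). Identification and estimation of semiparametric multilayered sample selection models. arXiv:2605.25519.
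\item Kim, D. and Y. J. Lee (2026). Point-identifying semiparametric sample selection models with no excluded variable. arXiv:2502.05353, version of July 2026.
\item Klein, R. and F. Vella (2010). Estimating a class of triangular simultaneous equations models without exclusion restrictions. \emph{J. Econometrics} 154, 154--164.
\item Lee, D. S. (2009). Training, wages, and sample selection: Estimating sharp bounds on treatment effects. \emph{Rev. Econ. Stud.} 76, 1071--1102.
\item Lewbel, A., S. M. Schennach and L. Zhang (2024). Identification of a triangular two equation system without instruments. \emph{J. Bus. Econ. Statist.} 42, 14--25.
\item Olsen, R. J. (1980). A least squares correction for selectivity bias. \emph{Econometrica} 48, 1815--1820.
\item Pan, Z., Z. Wang, J. Zhang and Y. Zhou (2024). Marginal treatment effects in the absence of instrumental variables. arXiv:2401.17595.
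\item Pan, Z. and Y. Zhang (2024). Locally robust semiparametric estimation of sample selection models without exclusion restrictions. arXiv:2412.01208.
\item Reiers\o l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica} 18, 375--389.
\item Schennach, S. M. and Y. Hu (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{J. Amer. Statist. Assoc.} 108, 177--186.
\item Schumaker, L. L. (2007). \emph{Spline Functions: Basic Theory}, 3rd ed. Cambridge University Press.
\end{list}}

\section*{Appendix}
\renewcommand{\thesubsection}{A.\arabic{subsection}}\setcounter{subsection}{0}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

Tildes mark the components of a competing structure, and $C$ is a generic constant. The lemmas are proved in Section \ref{app:lem} without using the theorems.

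\subsection{Proof of Theorem \ref{thm:id} and Its Corollaries}

\emph{Parts (i) and (ii).} Equivalent structures share $\pi$ and $r$. By Lemma \ref{l:ode}, $\kappa_j(P)=\tilde\kappa_j(P)$ almost surely. Continuity and Assumption \ref{a:supp} give $\kappa_j=\tilde\kappa_j$ on $I$, so Lemma \ref{l:unique} applies with $T=I$. By (\ref{mean}) and (\ref{basic}),
\[
\tilde m(X)-m(X)=(g-\tilde g)(P),\qquad (g-\tilde g)'=(\delta-\tilde\delta)/p.
\]
In cases (a), (b) and (c), the difference $\tilde m-m$ is therefore $c$, $c+\theta\log\pi$ and $c+\theta\pi$, respectively, for a constant $c$. Cases (Uni) and (Exp) are mutually exclusive. In case (a), (\ref{v2}) gives $\tilde\sigma^2=\sigma^2$, (\ref{v3}) gives $\tilde\tau=\tau$, and (\ref{basic}) gives $\tilde\mu(X,v)=\mu(X,v)$ for $v\in I$.

\emph{Part (iii).} First let $\phi(v)=a+\theta v$. Put $\tilde V=P-V$ if $D=1$, and $\tilde V=V$ otherwise. Given $X$, this is a measure-preserving bijection of $(0,1)$, up to a null set, that leaves $D$ unchanged. Take $\tilde m=m+\theta\pi$, $\tilde\phi(v)=a-\theta v$ and $\tilde e=e$. The outcome is unchanged on $\{D=1\}$. Assumptions \ref{a:model} and \ref{a:mom} hold because conditioning on $(X,\tilde V)$ is the same as conditioning on $(X,V)$.

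Now let $\phi(v)=a+\theta\log v$, and let $V_0$ be uniform and independent of $(X,V,e)$. Put
\[
(\tilde V,Q)=(PV_0,\;V/P)\ \text{ if }D=1,\qquad(\tilde V,Q)=(V,\;V_0)\ \text{ if }D=0.
\]
Given $X$, the variables $\tilde V$ and $Q$ are independent uniforms, and $D=1\{P\ge\tilde V\}$. Take $\tilde m=m+\theta\log\pi$, $\tilde\phi=a-\theta$ and $\tilde e=e+\theta(1+\log Q)$. The outcome is again unchanged on $\{D=1\}$. Conditioning first on $(X,V,V_0)$ shows that the first three moments of $\tilde e$ given $(X,\tilde V)$ are $0$, $\sigma^2+\theta^2$ and $\tau-2\theta^3$.

The final assertion follows because an analytic function that is affine in $v$, or in $\log v$, on $I$ has the same form on $(0,1)$, and because $P$ is not constant.

\emph{Corollary \ref{c:lin}.} Cases (b) and (c) would make $\log\pi$ or $\pi$ affine in $X$. In case (a), $X^\top(\tilde\beta-\beta)$ is constant, so $\tilde\beta=\beta$.

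\emph{Corollary \ref{c:mte}.} Apply part (i) to $Y_1$. Apply it also to $Y_0$, with $(D,V,\pi)$ replaced by $(1-D,1-V,1-\pi)$. Subtract the two marginal outcome functions, and integrate if $I=(0,1)$. \qed

\subsection{Proof of Theorem \ref{thm:scale}}

\emph{Step 1: relating two equivalent structures.} Let $U_p$ have the law of $U$ given $V\le p$. As before, $g$ and $\kappa_j$ refer to $U$, and $\kappa_2\ge\sigma^2>0$. Equivalence gives $s(X)^2\kappa_2(P)=\tilde s(X)^2\tilde\kappa_2(P)$. Thus $\tilde\kappa_2>0$ on a dense subset of $I$, and hence on $I$, since $p\tilde\kappa_2$ is nondecreasing. The functions
\[
a=(\tilde\kappa_2/\kappa_2)^{1/2},\qquad c=\tilde g-ag
\]
belong to $C^2(I)$, and $s/\tilde s=a(P)$. The standardized laws of the selected outcomes agree in the two structures. Hence $\tilde U_p$ has the law of $c(p)+a(p)U_p$ for a dense set of $p$, and by weak continuity for all $p\in I$.

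Let $F_p$ be the law of $\phi(p)+e$, let $G_p=\int_0^pF_v\,dv$, and let $H_p$ be the law of $\{\tilde\phi(p)+\tilde e-c(p)\}/a(p)$. For every smooth, compactly supported $f_0$,
\[
\int f_0(c(p)+a(p)u)\,G_p(du)=\int_0^pE f_0(\tilde\phi(v)+\tilde e)\,dv.
\]
Put $\lambda(p,u)=\{c'(p)+a'(p)u\}/a(p)$. Differentiate in $p$, and then write $f(u)=f_0(c(p)+a(p)u)$. This gives, for every $p\in I$ and every smooth, compactly supported $f$,
\begin{equation}\label{weak}
\int f'\lambda\,dG_p+\int f\,dF_p=\int f\,dH_p.
\end{equation}
Differentiating (\ref{weak}) in $p$ with $f$ fixed gives
\[
\int f'\,\partial_p\lambda\,dG_p+\int f'\,(\lambda+\phi')\,dF_p=\int f'\,(\tilde\phi'/a-\lambda)\,dH_p.
\]
Both differentiations are justified by dominated convergence. A finite signed measure that annihilates every such $f'$ is a multiple of Lebesgue measure, and is therefore zero. Write $\bar F_p$ and $\bar H_p$ for the survival functions. Since all first moments are finite, we obtain two identities between measures:
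\begin{gather}
\lambda\,G_p=(\bar H_p-\bar F_p)\,du,\label{m1}\\
(\lambda+\phi')F_p+(\lambda-\tilde\phi'/a)H_p=-(\partial_p\lambda)\,G_p.\label{m2}
\end{gather}

\emph{Step 2: part (i).} Changing the sign of the outcome if necessary, assume that $e$ is unbounded above. Suppose that $a'(p)\ne0$ for some $p$, and divide (\ref{m2}) by $a'(p)/a(p)$. Both coefficients on the left then have the form $u+\text{constant}$. Also $|\partial_p\lambda|\le C|\lambda|$ for large $u$, because both are affine in $u$ and $\lambda$ has nonzero slope. Put $S=\bar F_p+\bar H_p$, which is positive everywhere. By (\ref{m1}) and (\ref{m2}), there are $C_1,u_0>0$ such that, as measures on $(u_0,\infty)$,
\[
u\,(F_p+H_p)\le C_1|\lambda|\,G_p\le C_1S\,du.
\]
Thus $S$ is absolutely continuous there and $-uS'\le C_1S$. It follows that $u^{C_1}S(u)$ is nondecreasing, so its integral over $(u_0,\infty)$ is infinite. But (\ref{m1}) gives $S\,du=2\bar F_p\,du+\lambda G_p$, and this measure integrates every power of $u$ on $(u_0,\infty)$ because $U$ and $e$ have all moments. This is a contradiction.

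Hence $a$ is constant, and $s$ is identified up to a factor. Rescale $\tilde U$ so that $a=1$ and $\tilde s=s$. Both structures then give a model of the form (\ref{model}) for $Y/s(X)$, and Theorem \ref{thm:id}(i) completes part (i).

\emph{Step 3: part (ii).} It remains to exclude case (b) of Lemma \ref{l:unique}. In that case $\delta=b$ and $\tilde\delta=\tilde b$ are distinct constants on $I$. So $\phi'=b/p$, $\tilde\phi'=\tilde b/p$ and $\lambda=(\tilde b-b)/p$.

Fix $p$, and let $\mathcal L_F,\mathcal L_G,\mathcal L_H$ be the moment generating functions of $F_p$, $G_p/p$ and $H_p$. The first two are finite everywhere. Integrating $t\exp(tu)$ against (\ref{m1}) shows that the third is finite as well, and that
\[
\mathcal L_H-\mathcal L_F=t(\tilde b-b)\mathcal L_G.
\]
Equation (\ref{m2}) gives $\tilde b\mathcal L_F-b\mathcal L_H=(\tilde b-b)\mathcal L_G$. Solving these two equations,
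\[
\mathcal L_F(t)=(1+bt)\mathcal L_G(t),\qquad\mathcal L_H(t)=(1+\tilde bt)\mathcal L_G(t).
\]
Both are positive for every real $t$. This forces $b=\tilde b=0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:an}}\label{app:an}

We use the following convention here and in the proof of Lemma \ref{l:spline}. Choose a deterministic $\epsilon_n=o(n^{-1/4})$ that bounds the first-step errors with probability tending to one. To bound an average over fold $\ell$, condition on the other folds and restrict attention to the event that $\hat\pi_\ell$ and $\hat r_\ell$ obey this bound. The terms are then i.i.d., and we write $E_\ell$ for their expectation. Bounds on their mean and variance give the corresponding bounds in probability by Chebyshev's inequality, and there are only $L$ folds.

Move a constant between $m$ and $\phi$ so that $g(p_0)=0$. This changes neither $\beta$ nor $\psi$. Put $\Delta=\hat g-g$ and $\dot k=\hat\kappa-\kappa$. By Lemmas \ref{l:spline} and \ref{l:md}, uniformly on $K$,
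\begin{equation}\label{Delta}
\Delta'=\frac1{2p\delta}\Big\{(p\dot k_2)'-\int_K(b_2\dot k_2+b_3\dot k_3)\,dp\Big\}+O_p(n^{-3/5}).
\end{equation}
Moreover $\hat\delta'=(p\hat\kappa_2)''/(2\hat\delta)$ converges uniformly to $\delta'$ in probability. Hence $\|\Delta\|_{C^2(K)}=o_p(1)$.

When $\omega(X)>0$, we have $P\in K$ and so $|\bar P-P|\le|\hat P-P|$. By Lemma \ref{l:orth}, the conditional mean and second moment of $\omega Z\{\xi_1(\bar P,\hat r,g)-\xi_1^0\}$ are $O(\epsilon_n^2)$. Therefore
\begin{equation}\label{first}
\Pn[\omega Z\,\xi_1(\bar P,\hat r,g)]=\Pn[\omega Z\,\xi_1^0]+o_p(n^{-1/2}).
\end{equation}

Replacing $g$ by $\hat g$ subtracts from $\xi_1$ the quantity
\[
\Delta(\bar P)+\Delta'(\bar P)(D-\bar P)=\Delta'(p_0)(D-p_0)+\int_K\Delta''(v)\,1\{v<\bar P\}(D-v)\,dv.
\]
The same formula with $D$ and $\bar P$ both replaced by $P$ gives $\Delta(P)$. We have $\Pn[\omega Z(D-p_0)]-E[\omega Z(P-p_0)]=O_p(n^{-1/2})$, and also
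\[
\int_K\big\|\Pn[\omega Z\,1\{v<\bar P\}(D-v)]-E[\omega Z\,1\{v<P\}(P-v)]\big\|\,dv=O_p(n^{-1/2}).
\]
Indeed, the conditional variance of each fold average is $O(1/n)$ uniformly in $v$. The integrated conditional bias is $O(\epsilon_n^2)$, because for $P\in K$,
\[
\int_K|1\{v<\bar P\}-1\{v<P\}|\,|P-v|\,dv=(\bar P-P)^2/2.
\]
Neither bound involves $\Delta$. Combining them with $\|\Delta\|_{C^2(K)}=o_p(1)$ and (\ref{first}) gives
\[
\Pn[\omega Z\,\xi_1(\bar P,\hat r,\hat g)]=\Pn[\omega Z\,\xi_1^0]-E[\omega Z\Delta(P)]+o_p(n^{-1/2}),
\]
where the expectation holds $\Delta$ fixed. Since $\Pn[\omega ZZ^\top]=M+O_p(n^{-1/2})$, it follows that
\begin{equation}\label{beta}
\hat\beta-\beta=\Pn[w\,(\xi_1^0-\beta_0-X^\top\beta)]-E[w\Delta(P)]+o_p(n^{-1/2}).
\end{equation}

The vector $M^{-1}E[\omega Z]$ is the first unit vector, so $E[w]=0$. As $w$ vanishes when $P\notin K$, this gives $A(p_0)=A(p_1)=0$. Fubini's theorem, (\ref{Delta}) and integration by parts yield
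\[
E[w\Delta(P)]=\int_K2p\delta A\,\Delta'\,dp=-\int_K(a_2\dot k_2+a_3\dot k_3)\,dp+O_p(n^{-3/5}).
\]
Apply Lemma \ref{l:spline} to each coordinate and substitute into (\ref{beta}). This gives the stated expansion. By Lemma \ref{l:orth} and the definition of $\beta$, $\psi$ has mean zero and finite variance, so the central limit theorem applies. \qed

\subsection{Proofs of the Lemmas}\label{app:lem}

\begin{proof}[\textbf{Proof of Lemma \ref{l:ode}}]
Given $X$ and $D=1$, $V$ is uniform on $(0,P)$ and $Y-r(X)=\phi(V)-g(P)+e$. Expand the square and the cube, and use Assumption \ref{a:mom} and $\int_0^p\{\phi(v)-g(p)\}dv=0$. The selected central moments are then $\kappa_j(P)$, with
\[
p\kappa_2=\int_0^p\{\phi(v)-g(p)\}^2dv+p\sigma^2,\qquad p\kappa_3=\int_0^p\{\phi(v)-g(p)\}^3dv+p\tau.
\]
The derivative of the first expression is $\delta^2+\sigma^2$. That of the second is $\delta^3-3g'p(\kappa_2-\sigma^2)+\tau$. Since $pg'=\delta\in C^1$, this proves (\ref{v2}), (\ref{v3}) and the smoothness claim.

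For any $C^1$ solution, (\ref{v2}) says that $\delta^2+\sigma^2-\kappa_2=p\kappa_2'$. Differentiating (\ref{v3}) therefore gives
\[
(p\kappa_3)''=3\delta'(\delta^2+\sigma^2-\kappa_2)-3\delta\kappa_2'=3\kappa_2'(p\delta'-\delta).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:unique}}]
Put $u=\delta-\tilde\delta$. By (\ref{lin}),
\begin{equation}\label{diff}
\kappa_2'\,(pu'-u)=0\quad\text{on }T.
\end{equation}
Suppose that $u$ is not identically zero, and let $T_0$ be a connected component of $\{u\ne0\}$.

At points of $T_0$ where $\kappa_2'\ne0$, we have $pu'/u=1$. On the interior of $\{\kappa_2'=0\}$, (\ref{v2}) shows that $\delta^2$ and $\tilde\delta^2$ are locally constant. By continuity so are $\delta$ and $\tilde\delta$, and hence $u'=0$ there. These two sets together are dense in $T_0$. The continuous function $pu'/u$ thus takes only the values $0$ and $1$ on $T_0$, and so is constant. Therefore $u=\theta$ or $u=\theta p$ on $T_0$, with $\theta\ne0$. Neither function tends to zero at a point of $T$, so $T_0=T$.

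If $u=\theta$, then (\ref{diff}) gives $\kappa_2'=0$ on $T$, which is case (b). If $u=\theta p$, then (\ref{v2}) gives $\theta p\,(\delta+\tilde\delta)=\tilde\sigma^2-\sigma^2$. Hence
\[
p\delta=\frac{\theta p^2}{2}+\frac{\tilde\sigma^2-\sigma^2}{2\theta}.
\]
By (\ref{basic}), $\phi'=\theta$ on $T$, which is case (c).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:orth}}]
Put $z=r(X)-y$, which is bounded, and
\[
N_j=P\{\kappa_j(P)-\kappa_j(p)\}-p\kappa_j'(p)(P-p).
\]
Taylor's theorem gives $|N_j|\le C(P-p)^2$. Direct calculation using Lemma \ref{l:ode} gives
\begin{align*}
E[\xi_1(p,y,g)|X]-m(X)&=z(P-p)/p+g(P)-g(p)-g'(p)(P-p),\\
E[\xi_2(p,y,\kappa)|X]&=Pz^2+N_2,\\
E[\xi_3(p,y,\kappa)|X]&=Pz^3+3Pz\{\kappa_2(P)-\kappa_2(p)\}+N_3.
\end{align*}
Each is at most $C\{z^2+(P-p)^2\}$ in absolute value. The second-moment bounds follow because $|\Xi|\le C(1+|Y|^3)$, the gradient of $\Xi$ in $(p,y)$ is bounded by $C(1+Y^2)$, and $E[Y^6|X]$ is bounded.
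\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:spline}}]
We use two standard facts about splines of degree six with equally spaced knots (Schumaker, 2007). For $i=0,1,2$, first, $\sup_K\|B^{(i)}\|\le CJ^{i+1/2}$. Second, each $f\in C^7(K)$ has a spline approximation $f_J$ with $\sup_K|f^{(i)}-f_J^{(i)}|=O(J^{i-7})$ simultaneously for these $i$. By (\ref{v2}) and (\ref{v3}), $\kappa_2,\kappa_3\in C^7$. Let $\kappa_J$ be their approximations, with stacked coefficient vector $c_J$. We follow the convention of Section \ref{app:an}.

\emph{The generated basis.} Write $\hat B=B(\hat P)$. If exactly one of $P$ and $\hat P$ lies in $K$, then $P$ is within $|\hat P-P|$ of an endpoint of $K$. For any $x>0$, this has conditional probability at most $Cx+\epsilon_n^4/x^4$. Taking $x=\epsilon_n^{4/5}$, we obtain
\[
E_\ell\|\hat B-B(P)\|^2\le C\eta_n^2,\qquad\eta_n^2=J^3\epsilon_n^2+J\epsilon_n^{4/5}=o(J^{-1}).
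\]
Since $f_P$ is bounded, it follows that $E_\ell[(v^\top\hat B)^2]\le C$ for all unit vectors $v$. Hence, for any function $f$ of $X$,
\begin{equation}\label{bessel}
\|E_\ell[\hat Bf]\|\le C\|f\|_2.
\end{equation}

\emph{The linear system.} Let $\Psi(k)$ stack the left sides of (\ref{spline}), evaluated at $k$. For a pair of splines $k$ with coefficient vector $c$, we have $\Psi(k)=\Psi(\kappa_J)-\hat\Gamma(c-c_J)$, where
\[
\hat\Gamma=\begin{pmatrix}\hat\Gamma_0&0\\\hat\Gamma_1&\hat\Gamma_0\end{pmatrix},\qquad
\begin{aligned}
\hat\Gamma_0&=\Pn\big[D\hat B\hat B^\top+\hat P(D-\hat P)\hat B\,B'(\hat P)^\top\big],\\
\hat\Gamma_1&=3\,\Pn\big[D(Y-\hat r)\hat B\hat B^\top\big].
\end{aligned}
\]
The matrix $\Gamma_0=\int_Kpf_PBB^\top dp$ has eigenvalues bounded above and away from zero. Put $\Gamma=\mathrm{diag}(\Gamma_0,\Gamma_0)$.

By the preceding bounds, the conditional means of the summands of $\hat\Gamma_0$ and $\hat\Gamma_1$ differ from $\Gamma_0$ and $0$ by $O(\eta_n+J^{3/2}\epsilon_n)=O(\eta_n)$ in operator norm. The summands have expected squared Frobenius norm $O(J^4)$. Thus
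\[
\|\hat\Gamma-\Gamma\|=O_p(\eta_n+J^2n^{-1/2})=o_p(J^{-1/2}),
\]
and $\hat\Gamma$ is invertible with probability tending to one.

By Lemma \ref{l:orth} and (\ref{bessel}), the summands of $\Psi(\kappa)$ have conditional mean $O(\epsilon_n^2)$ and expected squared norm $O(J)$. So $\|\Psi(\kappa)\|=O_p(\sqrt{J/n})$. Also $\|\Psi(\kappa_J)-\Psi(\kappa)\|=O_p(J^{1/2-6})=o_p(n^{-1/2})$. The coefficient vector $\hat c$ of $\hat\kappa$ therefore satisfies, in Euclidean norm,
\begin{equation}\label{coef}
\hat c-c_J=\Gamma^{-1}\Psi(\kappa)+o_p(n^{-1/2})=O_p(\sqrt{J/n}).
\end{equation}
Consequently $\|\hat\kappa-\kappa\|_{C^i(K)}=O_p(J^{i+1}n^{-1/2}+J^{i-7})$ for $i=1,2$, which gives the stated rates.

\emph{Linear functionals.} Let $\alpha=a/(pf_P)$ on $K$ and $\alpha=0$ elsewhere. The spline $\alpha_J=B^\top\Gamma_0^{-1}\int_KaB\,dp$ is the projection of $\alpha$ in $L^2(K,pf_P\,dp)$. Smooth functions are dense in this space, so $\|\alpha_J(P)-\alpha(P)\|_2\to0$. By Bessel's inequality, $\|\int_KaB\,dp\|\le C$. Hence $\|\alpha_J(\hat P)-\alpha_J(P)\|_2\le C\eta_n$, and (\ref{coef}) gives
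\[
\int_Ka\,(\hat\kappa_j-\kappa_j)\,dp=\Pn[\alpha_J(\hat P)\,\xi_j(\hat P,\hat r,\kappa)]+o_p(n^{-1/2}).
\]
Consider the difference $\alpha_J(\hat P)\xi_j(\hat P,\hat r,\kappa)-\alpha(P)\xi_j^0$. By Lemma \ref{l:orth} and the Cauchy--Schwarz inequality, its conditional mean is $O(\epsilon_n^2)=o(n^{-1/2})$. Since $\alpha$ is bounded, its conditional second moment is at most
\[
C\|\alpha_J(\hat P)-\alpha(P)\|_2^2+C\epsilon_n^2=o(1).
\]
Its sample average is thus $o_p(n^{-1/2})$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:md}}]
\emph{The rank condition.} By (\ref{v2}), $(p\kappa_2')'=2\delta\delta'-\kappa_2'$. It follows that $\nu'=3\delta'-\nu/p-\nu\delta'/\delta$. Using (\ref{basic}),
\[
\zeta'=\frac{\nu\phi'}{\delta}=\frac{3p\,\kappa_2'\,\phi'}{2\delta^2}.
\]
Suppose that $\zeta$ is constant. On the relatively open set $\{\phi'\ne0\}$ we then have $\kappa_2'=0$, so $\delta$ is locally constant and $p\phi'/\delta=1$. The continuous function $p\phi'/\delta$ thus takes only the values $0$ and $1$ on $K$. Hence either $\phi$ or $\kappa_2$ is constant on $K$, contrary to Assumption \ref{a:reg}(iii).

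\emph{Uniqueness at $k=\kappa$.} Let $(\varsigma,t)$ be feasible with $R(\kappa,\varsigma,t)=0$ on $K$. Then $\tilde\delta=d(\kappa,\varsigma,t)$ is continuous, is $C^1$ away from its zeros, and solves (\ref{v2})--(\ref{v3}) with constants $t$. If $\tilde\delta$ has no zeros or vanishes identically, Lemma \ref{l:unique} and Assumption \ref{a:reg}(iii) give $\tilde\delta=\delta$.

In the remaining case, apply Lemma \ref{l:unique} on each component of $\{\tilde\delta\ne0\}$. Since $\tilde\delta$ vanishes at an endpoint of the component, it can neither equal $\delta$ nor be constant there. So case (c) holds, and $\phi''=0$ on the component. On the interior of $\{\tilde\delta=0\}$, $\delta$ is locally constant by (\ref{v2}), so $p^2\phi''/\delta=-1$. The continuous function $p^2\phi''/\delta$ therefore takes only the values $0$ and $-1$ on a dense set, and it takes the value $0$. It must vanish on $K$, contrary to Assumption \ref{a:reg}(iii).

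Thus $\tilde\delta=\delta$, which gives $\varsigma=\mathrm{sign}\,\delta$ and $t=(\sigma^2,\tau)$.

\emph{Localization.} Since $0<\sigma^2<\min_K(p\kappa_2)'$, the true point is feasible for all $k$ near $\kappa$ in $C^1(K)$. The criterion at that point tends to zero as $k\to\kappa$. Minimizers exist and stay bounded, because $t_1$ ranges over a bounded closed interval and the optimal $t_2$ is a weighted mean of uniformly bounded functions. By continuity, every limit point of minimizers as $k\to\kappa$ is a feasible zero of the criterion at $\kappa$. All minimizers therefore converge to the true point. In particular, for $k$ near $\kappa$, they have the correct sign and are interior.

\emph{Expansion.} Fix the correct sign. Near the true point the radicand is bounded away from zero, so $d$ and $R$ are smooth maps from $C^1(K)^2\times\mathbb R^2$ to $C(K)$. Their derivatives at that point in the direction $(\dot k,\dot t)$ are
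\[
\dot d=\frac{(p\dot k_2)'-\dot t_1}{2\delta},\qquad
\dot R=N-\zeta\dot t_1-\dot t_2,\qquad N=(p\dot k_3)'-\nu\,(p\dot k_2)'+3\delta\dot k_2.
\]
A minimizer solves $\int_K\chi R\,\partial_tR\,dp=0$. Because $R=0$ at the true point, the Jacobian of this equation in $t$ is the Gram matrix of $(\zeta,1)$ in $L^2(\chi\,dp)$. It is nonsingular since $\zeta$ is not constant.

By the implicit function theorem in Banach spaces, the minimizer is unique and is a smooth function of $k$ near $\kappa$. Its derivative $\dot t$ is the coefficient vector in the $\chi$-weighted regression of $N$ on $(\zeta,1)$. As $q$ vanishes at both endpoints of $K$, integration by parts gives
\[
\dot t_1=\int_KqN\,dp=\int_K(b_2\dot k_2+b_3\dot k_3)\,dp.
\]
Substitute this into $\dot d$ and apply Taylor's theorem.
\end{proof}

\end{document}
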